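\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\gothg}{{\mathfrak g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Instanton singularities and the heat kernel]{Instanton singularities and the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waldron's theorem that the Yang-Mills flow on a closed four-manifold extends past a finite time if the self-dual curvature is integrable in the supremum norm, or does not concentrate. Testing the energy density against one heat kernel, placed at a maximum of the curvature, bounds the full curvature directly. Neither Moser iteration nor an $\epsilon$-regularity theorem is needed. We also obtain a short proof of exponential convergence when an Uhlenbeck limit is an instanton with vanishing second cohomology.
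\end{abstract}

\maketitle

\section*{Introduction.}

Let $A(t)$ be a family of connections on a vector bundle over a closed, oriented Riemannian four-manifold $M,$ evolving by the \emph{Yang-Mills flow}
$$\frac{\partial A}{\partial t} = -D_A^*F_A.$$
Struwe \cite{struwe} showed that a singularity at finite time requires the curvature $F$ to concentrate in $L^2.$ The main theorem of Waldron's paper \cite[Theorem 2.5]{waldron} says that the self-dual part $F^+$ must already concentrate, so that such a singularity cannot be modeled on instantons of one orientation alone. The theorem includes a local energy estimate, and gives smooth extension whenever $\|F^+(t)\|_{L^\infty}$ is integrable in time.

The proof in \cite{waldron} passes through the energy of small balls. Moser iteration and the Schoen-Uhlenbeck rescaling argument \cite{schoen} bound $F^+,$ a logarithmic cutoff keeps the local energy of $F$ small, and Struwe's criterion then gives the extension. Later work also relies on $\epsilon$-regularity. Oliveira and Waldron \cite{oliveira} treat special-holonomy manifolds by extending Hamilton's monotonicity formula \cite{hamilton}. Dayaprema and Waldron \cite{gap, ale} obtain sharp thresholds, and \cite[Lemma 3.3]{ale} is a brief alternative proof of the bound on $F^+,$ which still ends with Moser iteration. Waldron \cite{lte} has also excluded finite-time singularities altogether, by a much longer analysis of neck regions. None of these results is used below.

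We prove the whole of \cite[Theorem 2.5]{waldron} as Theorem \ref{main}. Suppose that $|F|$ first reaches a large value $\lambda$ at a point $x,$ and let $\psi$ be $\lambda^{-2}$ times the heat kernel at $x$ and time $1/\lambda.$ By the maximum principle, $\int \psi |F|^2$ is at least a universal constant shortly beforehand. When $|F|$ was much smaller than $\lambda,$ the same integral was small. Its rate of increase is at most $C\|F^+\|_{L^\infty}\|F^-\|_{L^2},$ because in dimension four $\|\nabla^2\psi\|_{L^2}$ is bounded independently of $\lambda.$ Hence each increase of $\|F\|_{L^\infty}$ by a fixed factor uses up a fixed amount of $\int \|F^+\|_{L^\infty}\|F^-\|_{L^2}\,dt.$ The first of these steps, applied to $F^+,$ also shows that $F^+$ concentrates if it is unbounded.

This argument replaces the iteration, the rescaling and Struwe's criterion. The local energy estimate is proved in a few lines, and is no longer needed for the extension. Our curvature bound remains valid at infinite time, and in Section \ref{convsection} it gives a short proof of the convergence theorem \cite[Corollary 3.8]{waldron}. We do not revisit the quantitative local version of that result, or its applications in \cite[\S 4]{waldron}.

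Several ingredients are borrowed. The stress-energy identity and its use with the splitting of the curvature (Lemma \ref{weighted}) are Waldron's \cite{waldron, lte}, as is the use here of the logarithmic cutoff of \cite[7.2.10]{donkron}. Heat kernels are the weights in the monotonicity formulae of \cite{hamilton, oliveira}, where their width varies with time; ours is held fixed. Working at a maximum, and counting the times at which it grows by a fixed factor, are familiar devices (see \cite{schoen} and \cite[\S 4]{ale}). What we add is their combination into a direct supremum estimate.

\subsection*{Note on dependence of constants} The letter $C$ denotes a universal constant, and $C_M$ a constant depending only on the geometry of $M;$ both may change from line to line. The constants $C_1,$ $\epsilon_0$ and $\delta$ are universal and fixed, while $R_0$ and $\lambda_0$ depend only on $M.$ We write $\|\cdot\|_p$ for the norm of $L^p(M),$ and $\|\cdot\| = \|\cdot\|_2.$

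\section{Preliminaries}

Throughout, $E \to M$ has compact structure group and adjoint bundle $\gothg_E,$ and $A(t)$ is a smooth solution of the flow on $M \times [0,T),$ with $T \leq \infty.$ We write $D,$ $\nabla$ and $F$ for its covariant differential, covariant derivative and curvature. In an orthonormal frame, $|F|^2 = \frac12 \LA F_{ij}, F_{ij}\RA$ and $(D^*F)_k = -\nabla_i F_{ik}.$ On functions, $\Delta = d^*d.$

\subsection{Evolution of curvature and Weitzenb\"ock formulae}

Let $F^\pm = \frac12(F \pm *F).$ The Bianchi identity $DF = 0$ gives $D^*F = 2D^*F^\pm.$ Since $\partial_t F = -DD^*F,$ it follows that
\begin{equation}\label{energy}
\frac{d}{dt}\|F^\pm\|^2 = -\|D^*F\|^2.
\end{equation}
The Hodge Laplacian $\Delta_A = DD^* + D^*D$ commutes with $*,$ so both $F$ and $F^+$ solve $(\partial_t + \Delta_A)\omega = 0.$ The Weitzenb\"ock formula on two-forms reads
\begin{equation}\label{weitz}
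\Delta_A \omega = \nabla^*\nabla \omega + F \# \omega + Rm \# \omega,
\end{equation}
where $\#$ denotes a universal bilinear expression. If $\omega$ is self-dual, then $F$ may be replaced by $F^+$ in (\ref{weitz}), because the two summands of $so(4)$ commute \cite[Appendix II]{lawson}. Therefore
\begin{equation}\label{bochner}
(\partial_t + \Delta)|\omega|^2 \leq \left(C_1|\omega| + C_M\right)|\omega|^2 \qquad \text{for } \omega = F \text{ and for } \omega = F^+.
\end{equation}

\subsection{The heat kernel}

Let $H_\tau(x,y)$ be the kernel of $e^{-\tau\Delta}$ on functions, which is positive and has integral one in $y.$ For $x \in M$ and $\lambda > 0,$ put
$$\psi_{x,\lambda}(y) = \lambda^{-2}H_{1/\lambda}(x,y).$$
The leading term of the small-time expansion \cite[Theorem 2.30]{bgv} gives
\begin{equation}\label{gauss}
\psi_{x,\lambda}(y) = (4\pi)^{-2}e^{-\lambda\, d(x,y)^2/4} + o(1) \qquad (\lambda \to \infty)
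\end{equation}
uniformly on $M \times M.$ Consequently there is $\lambda_0,$ which we take larger than the constant $C_M$ in (\ref{bochner}), such that for $\lambda \geq \lambda_0$ the function $\psi = \psi_{x,\lambda}$ satisfies
\begin{equation}\label{psi}
0 \leq \psi \leq 1, \qquad \int \psi = \lambda^{-2}, \qquad \|\nabla^2\psi\| \leq 2.
\end{equation}
To check the last bound, write $\psi = \lambda^{-2}e^{-\Delta/(2\lambda)}h$ with $h = H_{1/(2\lambda)}(x,\cdot).$ Then $\|h\|^2 = H_{1/\lambda}(x,x) \leq \lambda^2,$ so the spectral theorem gives $\|\psi\| \leq \lambda^{-1}$ and $\|\Delta\psi\| \leq 1.$ By Bochner's formula, $\|\nabla^2\psi\|^2 \leq \|\Delta\psi\|^2 + C_M\|\psi\|\,\|\Delta\psi\| \leq 1 + C_M/\lambda.$

\subsection{Short-time existence and continuation}

We use two standard facts. The flow has a smooth short-time solution for any smooth initial connection \cite[\S 6.3]{donkron}. If $F$ is bounded on $M \times [0,T),$ then so is each $\nabla^k F,$ by the Bernstein-type estimates of \cite[Theorem 2.2]{weinkove}.

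Put $a = A(t) - A(0).$ Then $\nabla_{A(0)}^k \partial_t a$ is a linear combination of the tensors $\nabla^\ell D^*F,$ $\ell \leq k,$ with coefficients polynomial in $a$ and its $\nabla_{A(0)}$-derivatives of order less than $k.$ Suppose that every $\|\nabla^\ell D^*F\|_\infty$ is integrable on $[0,T).$ By induction on $k,$ the limit $A(T) = \lim_{t \to T}A(t)$ exists in $C^k,$ and
\begin{equation}\label{tail}
\|A(t) - A(T)\|_{C^k} \leq K_k \sum_{\ell \leq k}\int_t^T \|\nabla^\ell D^*F\|_\infty \, ds
\end{equation}
with $K_k$ independent of $t.$ In particular, \emph{if $T < \infty$ and $F$ is bounded, then $A(t)$ converges smoothly as $t \to T,$ and the flow continues from $A(T).$}

\section{Finite-time existence}

Set $\epsilon_0 = e^{-C_1 - 1}.$ We say that $F^+$ \emph{concentrates} at $x \in M$ if
$$\inf_{r > 0}\, \limsup_{t \to T}\int_{B_r(x)}|F^+(t)|^2 \geq \epsilon_0.$$

\subsection{Estimates on curvature evolution}

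\begin{lemma}\label{peak}
Let $\omega$ be $F$ or $F^+,$ let $\lambda \geq \lambda_0,$ and assume $\|\omega(t_0)\|_\infty^2 < \epsilon_0\lambda^2.$ Suppose that $s$ is the first time after $t_0$ at which $\|\omega(s)\|_\infty = \lambda,$ and that this value is attained at $x.$ Then $s - 1/\lambda > t_0$ and
$$\int \psi_{x,\lambda}\,|\omega(s - 1/\lambda)|^2 \geq \epsilon_0.$$
\end{lemma}
\begin{proof}
On $[t_0,s]$ we have $|\omega| \leq \lambda,$ so (\ref{bochner}) gives $(\partial_t + \Delta)|\omega|^2 \leq (C_1 + 1)\lambda|\omega|^2.$ Let $\tau = \min(1/\lambda,\, s - t_0).$ By the maximum principle,
$$\lambda^2 = |\omega(x,s)|^2 \leq e^{C_1 + 1}\int H_\tau(x,\cdot)\,|\omega(s - \tau)|^2.$$
If $s - \tau = t_0,$ the right side is less than $\lambda^2.$ Hence $\tau = 1/\lambda < s - t_0,$ and the displayed inequality is the claim.
\end{proof}

\begin{lemma}\label{weighted}
For any smooth function $\psi \geq 0$ on $M$ and $0 \leq t_0 \leq t < T,$
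$$\int \psi\,|F(t)|^2 \leq \int \psi\,|F(t_0)|^2 + 4\int_{t_0}^t\!\!\int |\nabla^2\psi|\,|F^+|\,|F^-|.$$
\end{lemma}
\begin{proof}
Let $S_{ij} = \LA F_{ik},F_{jk}\RA - \frac12|F|^2g_{ij}$ be the stress-energy tensor. The Bianchi identity gives $\LA F_{ik},\nabla_iF_{jk}\RA = \frac12\nabla_j|F|^2,$ so $\nabla_iS_{ij} = -\LA F_{jk},(D^*F)_k\RA.$ Taking a second divergence,
\begin{equation}\label{stress}
\nabla_j\nabla_iS_{ij} = |D^*F|^2 - \LA F, DD^*F\RA \geq \tfrac12\,\partial_t|F|^2.
\end{equation}
For any two-form, $|F|^2 = \sum_k \left(|F_{1k}|^2 + |(*F)_{1k}|^2\right).$ Hence, in every orthonormal frame,
$$S_{11} = \tfrac12\sum_k\left(|F_{1k}|^2 - |(*F)_{1k}|^2\right) = 2\sum_k\LA F^+_{1k},F^-_{1k}\RA.$$
Since $\sum_k|F^\pm_{1k}|^2 = \frac12|F^\pm|^2,$ each eigenvalue of $S$ is at most $|F^+||F^-|$ in absolute value, and $|S| \leq 2|F^+||F^-|.$ Now multiply (\ref{stress}) by $2\psi,$ integrate by parts twice, and integrate in time.
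\end{proof}

\subsection{Criterion for long-time existence}

Choose $R_0$ below the injectivity radius, and so small that the distance $\rho$ from any point satisfies $|\nabla^2\rho| \leq C/\rho,$ with geodesic spheres of area at most $C\rho^3,$ for $\rho < R_0.$

\begin{thm}\label{main}
Let $A(t)$ be a smooth solution of the Yang-Mills flow on $M \times [0,T),$ with $T \leq \infty.$

\smallskip
\noindent $(a)$ For concentric geodesic balls $B_{R/N} \subset B_R$ with $R < R_0$ and $N \geq 2,$
$$\|F(t)\|^2_{L^2(B_{R/N})} \leq \|F(0)\|^2_{L^2(B_R)} + \int_0^t \frac{\|F^+(s)\|_{L^\infty(B_R)}}{\sqrt{\log N}}\left(C + \|F^-(s)\|^2_{L^2(B_R)}\right)ds.$$

\noindent $(b)$ With $m = \max(\lambda_0, \|F(0)\|_\infty),$
$$\|F(t)\|_\infty \leq C m \exp\left(C\,\|F^-(0)\|\int_0^t\|F^+(s)\|_\infty\,ds\right).$$

\noindent $(c)$ If $F^+$ concentrates at no point, then it is bounded on $M \times [0,T).$

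\smallskip
Consequently, if $T < \infty$ and either $\|F^+(t)\|_\infty \in L^1([0,T))$ or $F^+$ does not concentrate, then $A(t)$ converges in $C^\infty(M)$ as $t \to T,$ and the flow extends smoothly past $T.$
\end{thm}

\begin{proof}
$(a)$ Fix a smooth function $\beta : \mathbb{R} \to [0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty).$ Let $\psi = \beta\left(\log(R/\rho)/\log N\right),$ where $\rho$ is the distance from the center. Then $\psi = 1$ on $B_{R/N},$ $\psi = 0$ outside $B_R,$ and $|\nabla^2\psi| \leq C/(\rho^2\log N).$ Hence
$$\|\nabla^2\psi\|^2 \leq \frac{C}{(\log N)^2}\int_{R/N}^R\frac{d\rho}{\rho} = \frac{C}{\log N}.$$
Apply Lemma \ref{weighted}, H\"older's inequality, and $Cy \leq C^2 + y^2$ with $y = \|F^-\|_{L^2(B_R)}.$

$(b)$ Put $L = \sqrt{2/\epsilon_0}.$ We may assume that $L^nm \leq \|F(t)\|_\infty < L^{n+1}m$ for an integer $n \geq 1.$ Let $s_0 = 0,$ and for $1 \leq j \leq n$ let $s_j \leq t$ be the first time at which $\|F\|_\infty = L^jm.$ With $\lambda = L^jm,$ we have $\|F(s_{j-1})\|_\infty^2 \leq \epsilon_0\lambda^2/2.$ Apply Lemma \ref{peak} on $[s_{j-1},s_j],$ and then Lemma \ref{weighted} with the resulting function $\psi_{x,\lambda}.$ By (\ref{psi}) and (\ref{energy}),
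$$\epsilon_0 \leq \int\psi_{x,\lambda}\,|F(s_j - 1/\lambda)|^2 \leq \frac{\epsilon_0}{2} + 8\,\|F^-(0)\|\int_{s_{j-1}}^{s_j}\|F^+\|_\infty\,ds.$$
Summing over $j$ gives $n \leq 16\,\epsilon_0^{-1}\|F^-(0)\|\int_0^t\|F^+\|_\infty\,ds,$ which proves $(b).$

$(c)$ Suppose that $F^+$ is unbounded. Lemma \ref{peak}, with $t_0 = 0$ and $\lambda_i \to \infty,$ gives points $x_i$ and times $t_i \to T$ such that $\int\psi_{x_i,\lambda_i}|F^+(t_i)|^2 \geq \epsilon_0.$ Pass to a subsequence with $x_i \to x.$ For every $r > 0,$ (\ref{psi}) and (\ref{energy}) give
$$\epsilon_0 \leq \int_{B_r(x)}|F^+(t_i)|^2 + \|F^+(0)\|^2\sup_{M \setminus B_r(x)}\psi_{x_i,\lambda_i}.$$
The last term tends to zero by (\ref{gauss}), so $F^+$ concentrates at $x.$

Finally, let $T < \infty.$ By $(c),$ either hypothesis makes $\|F^+\|_\infty$ integrable. Then $F$ is bounded by $(b),$ and the flow extends by the statement following (\ref{tail}).
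\end{proof}

\begin{cor}\label{tube}
If $\|F^+(0)\|^2 < \epsilon_0,$ then the flow exists for all time, $F^+$ is uniformly bounded, and $\|F(t)\|_\infty$ grows at most exponentially.
\end{cor}
\begin{proof}
By (\ref{energy}), $F^+$ cannot concentrate at finite or infinite time. Apply Theorem \ref{main}.
\end{proof}

\section{Convergence at infinite time}\label{convsection}

Let $M_0 = M \setminus \{x_1,\ldots,x_p\}.$ A smooth connection $A_\infty$ on a bundle $E_\infty \to M$ is an \emph{Uhlenbeck limit} of the flow if there are times $t_j \to \infty,$ and isomorphisms $u_j : E \to E_\infty$ over open sets exhausting $M_0,$ such that $u_j(A(t_j)) \to A_\infty$ smoothly on compact subsets of $M_0.$ We write $H^{2+}_B = 0$ if $D_B^*$ is injective on self-dual forms with values in the adjoint bundle.

\subsection{Poincar\'e inequality for self-dual forms}

We begin with an observation of Taubes \cite{taubes}. For self-dual $\omega$ we have $|D_A\omega| = |D_A^*\omega|,$ so integrating (\ref{weitz}) gives
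$$\|\nabla_A\omega\|^2 \leq 2\|D_A^*\omega\|^2 + C\|F_A^+\|\,\|\omega\|_4^2 + C_M\|\omega\|^2.$$
The Sobolev and Kato inequalities give $\|\omega\|_4^2 \leq C\|\nabla_A\omega\|^2 + C_M\|\omega\|^2.$ Hence there is a universal $\delta \in (0,\sqrt{\epsilon_0})$ such that
\begin{equation}\label{sobolev}
\|\omega\|_4 \leq C_M\left(\|D_A^*\omega\| + \|\omega\|\right) \qquad \text{whenever } \|F_A^+\| < \delta.
\end{equation}

The next lemma is a variant of \cite[Lemma 3.6]{waldron}, with closeness in $L^4$ weakened to closeness in $L^2.$ The weaker norm is controlled by the energy identity, so no local curvature estimates will be needed.

\begin{lemma}\label{poincare}
Let $B$ be a smooth connection on $E_\infty$ with $H_B^{2+} = 0.$ There are a compact set $K \subset M_0$ and constants $\eta,\Lambda > 0$ with the following property. Suppose that $A$ is a connection on $E$ with $\|F_A^+\| < \delta,$ and that $\|u(A) - B\|_{L^2(K)} \leq \eta$ for an isomorphism $u$ defined near $K.$ Then $\|\omega\| \leq \Lambda\|D_A^*\omega\|$ for all self-dual $\gothg_E$-valued forms $\omega.$
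\end{lemma}
\begin{proof}
Let $C_B$ denote constants depending only on $B,$ $M$ and $p.$ On self-dual forms, $D_B^*$ has injective symbol and no kernel. The elliptic estimate and the Sobolev embedding $W^{1,4/3} \subset L^2$ therefore give $\|\xi\| \leq C_B\|D_B^*\xi\|_{4/3}.$

For small $r,$ choose a cutoff $0 \leq \chi \leq 1$ which vanishes on the balls $B_r(x_i),$ equals one outside the balls $B_{2r}(x_i),$ and satisfies $|d\chi| \leq 2/r.$ Then $\|d\chi\| + \|1 - \chi\|_4 \leq C_Br.$ Let $K$ be the support of $\chi,$ and identify the bundles over $K$ by $u.$ Taking $\xi = \chi\omega$ and using H\"older's inequality, we obtain
$$\|\omega\| \leq C_B\|D_B^*(\chi\omega)\|_{4/3} + \|(1 - \chi)\omega\| \leq C_B\left(\|D_A^*\omega\| + (r + \eta)\|\omega\|_4\right).$$
Insert (\ref{sobolev}), and choose $r$ and $\eta$ small enough to absorb the term $\|\omega\|$ on the right.
\end{proof}

\subsection{Convergence}

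\begin{thm}\label{convergence}
Suppose that $\|F^+(0)\| < \delta,$ and that the flow has an Uhlenbeck limit $A_\infty$ with $F^+_{A_\infty} = 0$ and $H^{2+}_{A_\infty} = 0.$ Then $E_\infty \cong E,$ and $A(t)$ converges exponentially in each $C^k(M)$ to a connection gauge-equivalent to $A_\infty.$
\end{thm}
\begin{proof}
We use the length argument of {\L}ojasiewicz and Simon, applied to this flow by R\aa de \cite{rade}. Put $f(t) = \|F^+(t)\|.$ By Corollary \ref{tube}, $F^+$ is bounded. Since $|F^+(t_j)| \to 0$ pointwise on $M_0,$ it follows that $f(t_j) \to 0.$ Take $K,\eta,\Lambda$ from Lemma \ref{poincare} with $B = A_\infty,$ and fix $j$ so large that
\begin{equation}\label{start}
\|u_j(A(t_j)) - A_\infty\|_{L^2(K)} + 2\Lambda f(t_j) < \eta.
\end{equation}
As long as $\|u_j(A(t)) - A_\infty\|_{L^2(K)} \leq \eta,$ we have $f \leq \Lambda\|D^*F\|.$ Since $-2ff' = \|D^*F\|^2$ by (\ref{energy}), this implies
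$$\|\partial_tA\| \leq -2\Lambda f', \qquad f \leq -2\Lambda^2f'$$
while $f > 0;$ if $f$ reaches zero, the flow is stationary thereafter. By the first inequality, $A(t)$ travels an $L^2$ distance at most $2\Lambda f(t_j)$ after time $t_j.$ In view of (\ref{start}), it never reaches distance $\eta$ from $A_\infty$ on $K.$ The second inequality therefore holds for all $t \geq t_j,$ and $f$ decays exponentially.

Because $F^+$ is bounded, (\ref{bochner}) and the maximum principle bound $\|F^+(t+1)\|_\infty$ by a constant times $f(t).$ So $\|F^+\|_\infty$ decays exponentially. By Theorem \ref{main}$(b),$ $F$ is bounded, and hence so are all its covariant derivatives. Landau's inequality, applied in parallel frames along geodesics, gives $\|\nabla\xi\|_\infty^2 \leq C_k\|\xi\|_\infty\|\nabla^2\xi\|_\infty$ for $\xi = \nabla^kF^+.$ By induction, each $\|\nabla^kF^+\|_\infty$ decays exponentially. Since $D^*F = 2D^*F^+,$ (\ref{tail}) gives exponential convergence in each $C^k(M)$ to a connection $A(\infty).$

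In local trivializations, $du_j = u_j \cdot A(t_j) - u_j(A(t_j)) \cdot u_j,$ so all derivatives of the isometries $u_j$ are locally bounded on $M_0.$ A subsequence converges to an isomorphism $u$ over $M_0$ satisfying $du = u \cdot A(\infty) - A_\infty \cdot u.$ Then $du$ is bounded near each $x_i,$ so $u$ has a Lipschitz extension to $M,$ which is smooth by the same equation. Thus $u(A(\infty)) = A_\infty$ on $M.$
\end{proof}

\end{document}
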